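\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\bunit}{{\mathbf I}}
\newcommand{\bnull}{{\mathbf 1}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\hcL}{{\widehat{\mathcal L}}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the Oi--Ueno theorem on the\\ KZ equation on $\cM_{0,5}$ and the harmonic product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
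\maketitle
\insert\footins{\footnotesize 2020 {\it Mathematics Subject Classification.} Primary 32G34; Secondary 11G55, 11M32.}

\begin{abstract}
We give a short, self-contained proof of the theorem of Oi and Ueno that the generalized harmonic product relations on $\cM_{0,5}$ are equivalent to the decomposition of the fundamental solution of the KZ equation, and contain the harmonic product of multiple polylogarithms. The harmonic product needs no separate calculation, because every linear identity between the two families of hyperlogarithms involved is one of these relations. A triangularity argument then gives a converse: the non-trivial relations attached to multiple polylogarithms are integral combinations of harmonic products.
\end{abstract}

\section{Introduction}

The Knizhnik--Zamolodchikov (KZ) equation on the moduli space $\cM_{0,5}$ is an integrable system in two variables. It can be integrated one variable at a time, in either order, and the two orders produce two families of hyperlogarithms. Oi and Ueno \cite{OU} introduced a system of identities between these families, the generalized harmonic product relations (GHPRs), indexed by a subalgebra $\cB^0$ of the reduced bar algebra. Their main result has three parts (Theorems 12, 16 and 24 of the arXiv version).
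\begin{itemize}
\item[(A)] The GHPR holds for every element of $\cB^0$.
\item[(B)] The GHPRs attached to multiple polylogarithms (MPLs) involve only MPLs, and their $\Z$-linear combinations contain the harmonic product of MPLs.
\item[(C)] The GHPRs are equivalent to the relations obtained by comparing coefficients in the two decompositions of the fundamental solution normalized at the origin.
\end{itemize}
The purpose of this article is to prove all three parts directly from the definitions.

In \cite{OU}, part (B) rests on a seven-case recursion for the elements of $\cB^0$ attached to MPLs, followed by a long induction. The closest other work is that of Furusho \cite{F1}. He constructs the same elements from the differential equations of MPLs in both variables. He then lifts the harmonic product to the bar algebra, using the theorem that iterated integration on $\cM_{0,5}$ is injective \cite{B}. In \cite{F2} he matches these elements with the decompositions of \cite{OU}, again by differentiation. Together these steps give the shortest earlier route that we know to the inclusion in (B). Hirose and Sato \cite{HS} treat the harmonic product by an algebraic differential formula. Alekseev, Howarth, Naef, Ren and \v{S}evera \cite{AHNRS} describe MPLs as linear forms on the enveloping algebra and compute the left ideal that they annihilate.

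We borrow from \cite{F1} the idea of passing from an identity of functions to a formal identity by linear independence. We apply it, however, to a basis of products of hyperlogarithms rather than to the bar algebra, so that only independence in one variable is needed. Parts (A) and (C) then follow from a cycle of three short implications, which also shows that every true relation is a GHPR. Both halves of (B) follow from this and from the fact that the harmonic product is unitriangular in the depth. We never differentiate an MPL in its second variable, and we never compute the element of $\cB^0$ attached to it. Nor do we use Chen's homotopy theorem, tangential base points, fundamental groups or Hopf structures. The triangularity also turns the inclusion in (B) into an equality, apart from trivial relations.

Section \ref{sec:pre} proves the independence of hyperlogarithms. Section \ref{sec:KZ} gives two bases of the enveloping algebra, and Section \ref{sec:bar} dualizes them. The fundamental solution is decomposed in Section \ref{sec:sol}. Parts (A) and (C) are proved in Section \ref{sec:GHPR} (Theorem \ref{thm:GHPR}), and part (B) in Section \ref{sec:HP} (Theorem \ref{thm:HP}). No result from the literature is assumed.

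\section{Preliminary on hyperlogarithms}\label{sec:pre}

Let $a_0=0,a_1,\ldots,a_n$ be distinct complex numbers. Put $\omega_0=dz/z$ and $\omega_k=dz/(a_k-z)$ for $k\ge1$. A word in these forms is \emph{regular} if it does not end in $\omega_0$; this includes the empty word $\bnull$. The hyperlogarithms of regular words are defined by
\begin{equation}\label{eq:L}
L(\bnull;z)=1,\qquad L(\omega_kw;z)=\int_0^z\omega_k\,L(w;\cdot).
\end{equation}
They are holomorphic for $|z|<\min_{k\ge1}|a_k|$, and $L(w;0)=0$ unless $w=\bnull$.

The next lemma is classical. We reproduce the argument of \cite{DDMS} and \cite[Lemma 3.3.5]{P}.

\begin{lem}\label{lem:indep}
The functions $L(w;z)$, for $w$ regular, are linearly independent over $\C(z)$.
\end{lem}

\begin{proof}
Suppose that $\sum_w r_wL(w;z)=0$ is a non-trivial relation, and put $r_w=0$ for non-regular $w$. Choose the relation so that the greatest length $s$ of a word occurring is minimal, and then so that the number of words of length $s$ is minimal. Clearly $s\ge1$. We may assume that $r_u=1$ for some word $u=\omega_kv$ of length $s$. Differentiation gives
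\[
\sum_{w\ \mathrm{regular}}\Big(dr_w+\sum_l r_{\omega_lw}\,\omega_l\Big)L(w;z)=0 .
\]
For $w$ of length at least $s$ the coefficient is $dr_w$, and $dr_u=0$. By minimality, all coefficients of this relation vanish. Hence $r_w$ is constant for $w$ of length $s$, and $dr_v=-\sum_l r_{\omega_lv}\,\omega_l$ has residue $\pm1$ at $a_k$. But the differential of a rational function has no residues.
\end{proof}

\section{The KZ equation and two bases of the enveloping algebra}\label{sec:KZ}

In cubic coordinates, the KZ equation on $\cM_{0,5}$ is
\begin{gather}
dG=\varOmega G,\qquad \varOmega=\xi_1X_1+\xi_{11}X_{11}+\xi_2X_2+\xi_{22}X_{22}+\xi_{12}X_{12},\label{eq:KZ}\\
\xi_i=\frac{dz_i}{z_i},\qquad \xi_{ii}=\frac{dz_i}{1-z_i}\quad(i=1,2),\qquad \xi_{12}=\frac{d(z_1z_2)}{1-z_1z_2}.\notag
\end{gather}
The coefficients lie in the enveloping algebra $\cU$ of the infinitesimal pure braid Lie algebra. This is the graded associative $\C$-algebra with unit $\bunit$, five generators $X_\mu$ of degree one, and the six relations
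\begin{equation}\label{eq:rel}
\begin{gathered}
{}[X_1,X_2]=[X_{11},X_2]=[X_1,X_{22}]=0,\\
[X_{11},X_{22}]=[X_2-X_1,X_{12}]=-[X_{11},X_{12}]=[X_{22},X_{12}].
\end{gathered}
\end{equation}

Write $\varOmega=A_1\xi_1+A_2\xi_2$, where
\[
A_i=X_i+t_iX_{ii}+tX_{12},\qquad t_i=\frac{z_i}{1-z_i},\qquad t=\frac{z_1z_2}{1-z_1z_2}.
\]
Put $K=[X_{11},X_{22}]$. Since $t_1t_2=t(1+t_1+t_2)$, in the free algebra on the $X_\mu$ we have
\begin{equation}\label{eq:curv}
\begin{split}
[A_1,A_2]={}&[X_1,X_2]+t_1[X_{11},X_2]+t_2[X_1,X_{22}]+t\big(K-[X_2-X_1,X_{12}]\big)\\
&+tt_1\big(K+[X_{11},X_{12}]\big)+tt_2\big(K-[X_{22},X_{12}]\big).
\end{split}
\end{equation}
The six coefficients are exactly the relators of \eqref{eq:rel}. The functions $1,t_1,t_2,t,tt_1,tt_2$ are linearly independent over $\C$, because their Taylor series begin with distinct monomials.

From now on $\{i,j\}=\{1,2\}$. Consider pairs $(U,V)$, where $U$ is a word in $X_i,X_{ii},X_{12}$ and $V$ is a word in $X_j,X_{jj}$. Call a pair \emph{regular} if $U$ does not end in $X_i$ and $V$ does not end in $X_j$. Let $\cW_{i\otimes j}$ be the set of regular pairs, and let $\fN$ be the left ideal $\cU X_1+\cU X_2$.

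\begin{prop}\label{prop:basis}
The products $UV$ form a basis of $\cU$. Those coming from non-regular pairs form a basis of $\fN$.
\end{prop}

\begin{proof}
This is the usual construction of a semidirect product. For either choice of $(i,j)$, the relations \eqref{eq:rel} are equivalent to
\begin{align*}
[X_j,X_i]&=0,&[X_j,X_{ii}]&=0,&[X_j,X_{12}]&=[X_i-X_{ii},X_{12}],\\
[X_{jj},X_i]&=0,&[X_{jj},X_{ii}]&=[X_{ii},X_{12}],&[X_{jj},X_{12}]&=-[X_{ii},X_{12}].
\end{align*}
They have the form $[Y,X]=D_Y(X)$ for $Y\in\{X_j,X_{jj}\}$ and $X\in\{X_i,X_{ii},X_{12}\}$, and they define derivations $D_Y$ of the free algebra $P=\C\langle X_i,X_{ii},X_{12}\rangle$. Since $YU=D_Y(U)+UY$ in $\cU$, the span of the $UV$ is stable under left multiplication by the generators. It is therefore all of $\cU$.

Let the generators act on $P\otimes\C\langle X_j,X_{jj}\rangle$ by
\[
X(p\otimes q)=Xp\otimes q,\qquad Y(p\otimes q)=D_Y(p)\otimes q+p\otimes Yq.
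\]
By the Leibniz rule, $[Y,X]$ acts as $D_Y(X)$, so this is a $\cU$-module. As $UV$ sends $1\otimes1$ to $U\otimes V$, the $UV$ are linearly independent.

Finally, $\fN$ is spanned by the elements $UVX_j$ and $UVX_i=UX_iV$, and these are the products of the non-regular pairs.
\end{proof}

\section{The reduced bar algebra and its two integrals}\label{sec:bar}

Let $\varphi$ be a finite linear combination of words in the five forms $\xi_\mu$. We regard it as a linear form on the free algebra on the $X_\mu$, whose value on $X_{\mu_1}\cdots X_{\mu_s}$ is the coefficient of $\xi_{\mu_1}\cdots\xi_{\mu_s}$. The reduced bar algebra $\cB$ consists of the $\varphi$ satisfying Chen's integrability condition. Since the $\xi_\mu$ are linearly independent over $\C$, that condition reads
\[
\sum_{\mu,\nu}\varphi(WX_\mu X_\nu W')\,\xi_\mu\wedge\xi_\nu=0\qquad\text{for all words }W,W'.
\]
The left side equals $\varphi(W[A_1,A_2]W')\,\xi_1\wedge\xi_2$. By \eqref{eq:curv}, the condition says that $\varphi$ kills the two-sided ideal of relations. Thus $\cB$ is the graded dual of $\cU$. The subalgebra $\cB^0$ consists of the elements with no term ending in $\xi_1$ or $\xi_2$, so it is the annihilator of $\fN$.

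Put $\xi_{12}^{(i)}=z_j\,dz_i/(1-z_1z_2)$. Given a pair $(U,V)$, let $u$ and $v$ be the words obtained by the substitution $X_\mu\mapsto\xi_\mu$ for $\mu\ne12$ and $X_{12}\mapsto\xi_{12}^{(i)}$. Let $T_{i\otimes j}$ be the vector space with basis $u\otimes v$, for $(U,V)\in\cW_{i\otimes j}$. In \cite{OU} it is written $S^0(\xi_i,\xi_{ii},\xi_{12}^{(i)})\otimes S^0(\xi_j,\xi_{jj})$. The linear maps $\iota_{i\otimes j}$ on $\cB^0$ and $\int_{i\otimes j}$ on $T_{i\otimes j}$ defined there are
\[
\iota_{i\otimes j}(\varphi)=\sum_{(U,V)}\varphi(UV)\,u\otimes v,\qquad
\int_{i\otimes j}u\otimes v=L(u;z_i)\,L(v;z_j).
\]
In $L(u;z_i)$ the variable $z_j$ is a parameter. By \eqref{eq:L}, these functions are holomorphic on the bidisc $|z_1|,|z_2|<1$. We prove all identities there; they extend by analytic continuation.

\begin{prop}\label{prop:iota}
The map $\iota_{i\otimes j}$ is a bijection from $\cB^0$ to $T_{i\otimes j}$, and $\int_{i\otimes j}$ is injective.
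\end{prop}

\begin{proof}
By Proposition \ref{prop:basis}, an element of $\cB^0$ vanishes on the non-regular products $UV$, and it can be prescribed freely, with finite support, on the regular ones. This is the first assertion.

Suppose that $\sum c_{u,v}L(u;z_i)L(v;z_j)=0$. For fixed $z_j$ with $0<|z_j|<1$, the points $0,1,1/z_j$ are distinct. Lemma \ref{lem:indep} in the variable $z_i$ gives $\sum_vc_{u,v}L(v;z_j)=0$ for each $u$. The same lemma in the variable $z_j$ gives $c_{u,v}=0$.
\end{proof}

\section{The decomposition of the fundamental solution}\label{sec:sol}

In this section functions take values in the graded completion of $\cU$, and are called holomorphic if each homogeneous component is. Put
\[
\nabla_iG=z_i\partial_iG-A_iG+GX_i,\qquad \partial_i=\partial/\partial z_i .
\]
Then $G\,z_1^{X_1}z_2^{X_2}$ solves \eqref{eq:KZ} if and only if $\nabla_1G=\nabla_2G=0$. The operators $\nabla_1$ and $\nabla_2$ commute, because $[A_1,A_2]=0$, $[X_1,X_2]=0$ and $z_1\partial_1A_2=z_2\partial_2A_1$. For holomorphic $G$ we also have
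\begin{equation}\label{eq:unique}
\nabla_iG=0\ \text{ and }\ G|_{z_i=0}=0\quad\Longrightarrow\quad G=0 .
\end{equation}
Indeed, the lowest non-zero homogeneous component of $G$ would be independent of $z_i$ and vanish at $z_i=0$.

Following \cite{OU}, let $\alpha(X_\mu)$ be the operator $\ad X_\mu$ for $\mu=1,2$, and left multiplication by $X_\mu$ otherwise. For a word $W=X_{\mu_1}\cdots X_{\mu_s}$, put $W^\alpha=\alpha(X_{\mu_1})\cdots\alpha(X_{\mu_s})(\bunit)$. Then, for every word $W$ and every pair $(U,V)$,
\begin{equation}\label{eq:alpha}
W^\alpha\equiv W\pmod{\fN},\qquad (UV)^\alpha=U^\alpha V^\alpha .
\end{equation}
The first formula holds because $\fN$ is a left ideal and $\alpha(X_\mu)F\equiv X_\mu F$ for all $F\in\cU$. The second holds because $V^\alpha$ commutes with $X_i$.

Summing over words $U$ not ending in $X_i$ and words $V$ not ending in $X_j$, set
\[
\hcL^{(i)}_{i\otimes j}=\sum_UL(u;z_i)\,U^\alpha,\qquad
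\hcL^{(j)}_{i\otimes j}=\sum_VL(v;z_j)\,V^\alpha .
\]
By \eqref{eq:L} and $X_1^\alpha=X_2^\alpha=0$, the first series is killed by $\nabla_i$, and the second by the restriction of $\nabla_j$ to the line $z_i=0$, on which $t=0$. They equal $\bunit$ at $z_i=0$ and at $z_j=0$ respectively. As in \eqref{eq:unique}, these properties determine them. So they are the holomorphic parts of the normalized solutions of the one-variable equations considered in \cite{OU}.

\begin{prop}\label{prop:sol}
Equation \eqref{eq:KZ} has a unique solution $\cL=\hcL\,z_1^{X_1}z_2^{X_2}$ with $\hcL$ holomorphic at the origin and $\hcL(0,0)=\bunit$. For both choices of $(i,j)$,
\begin{equation}\label{eq:dec}
\hcL=\hcL^{(i)}_{i\otimes j}\,\hcL^{(j)}_{i\otimes j}=\sum_{(U,V)\in\cW_{i\otimes j}}L(u;z_i)\,L(v;z_j)\,(UV)^\alpha .
\end{equation}
\end{prop}

\begin{proof}
Let $G$ be the product in \eqref{eq:dec}. It has the stated expansion by \eqref{eq:alpha}, and $G(0,0)=\bunit$. Its second factor is independent of $z_i$ and commutes with $X_i$, so $\nabla_iG=0$. Hence $\nabla_i(\nabla_jG)=0$. On the line $z_i=0$ we have $G=\hcL^{(j)}_{i\otimes j}$, so $\nabla_jG$ vanishes there. By \eqref{eq:unique}, $\nabla_jG=0$.

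If there were two different choices of $\hcL$, the lowest non-zero homogeneous component of their difference would be constant and vanish at the origin. This is impossible.
\end{proof}

\section{The generalized harmonic product relations}\label{sec:GHPR}

To say that one system of true identities contains another, we must treat them as formal expressions. By a \emph{relation} we mean a pair $(\psi,\psi')\in T_{1\otimes2}\oplus T_{2\otimes1}$. It stands for the equation
\begin{equation}\label{eq:true}
\int_{1\otimes2}\psi=\int_{2\otimes1}\psi' .
\end{equation}
The GHPR for $\varphi\in\cB^0$ is the relation $R(\varphi)=\big(\iota_{1\otimes2}(\varphi),\iota_{2\otimes1}(\varphi)\big)$. By Proposition \ref{prop:iota}, each element of $T_{1\otimes2}$ is the first component of exactly one GHPR.

To compare coefficients in the two decompositions \eqref{eq:dec} is to apply to both a linear form $\lambda$ in the graded dual of $\cU$. The resulting relation is
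\[
C(\lambda)=\Big(\sum_{(U,V)\in\cW_{1\otimes2}}\lambda\big((UV)^\alpha\big)\,u\otimes v,\ \sum_{(U,V)\in\cW_{2\otimes1}}\lambda\big((UV)^\alpha\big)\,u\otimes v\Big).
\]

\begin{thm}\label{thm:GHPR}
The following conditions on a relation $(\psi,\psi')$ are equivalent.
\begin{itemize}
\item[\rm(i)] It is the GHPR $R(\varphi)$ for some $\varphi\in\cB^0$.
\item[\rm(ii)] It is a comparison of coefficients $C(\lambda)$ for some $\lambda$.
\item[\rm(iii)] The equation \eqref{eq:true} holds.
\end{itemize}
In particular, {\rm(A)} and {\rm(C)} are true.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Since $\varphi$ kills $\fN$, we have $R(\varphi)=C(\varphi)$ by \eqref{eq:alpha}.

(ii)$\Rightarrow$(iii). Apply $\lambda$ to \eqref{eq:dec}.

(iii)$\Rightarrow$(i). Put $\varphi=\iota_{1\otimes2}^{-1}(\psi)$. By the two implications just proved,
\[
\int_{2\otimes1}\iota_{2\otimes1}(\varphi)=\int_{1\otimes2}\psi=\int_{2\otimes1}\psi' .
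\]
Since $\int_{2\otimes1}$ is injective, $\psi'=\iota_{2\otimes1}(\varphi)$.
\end{proof}

In \cite{OU} the coefficients are taken with respect to the elements $(UV)^\alpha$, for $(U,V)\in\cW_{1\otimes2}$. This version of (C) follows at once. One component of a GHPR vanishes only if the other does. So the two families $(UV)^\alpha$ have the same annihilator, and hence the same span. By \eqref{eq:alpha}, the forms $\iota_{1\otimes2}^{-1}(u\otimes v)$ are dual to the first family. That family is therefore a basis of the span, and comparing the coefficients of $(UV)^\alpha$ gives exactly the GHPR for $\iota_{1\otimes2}^{-1}(u\otimes v)$.

\section{The harmonic product of MPLs}\label{sec:HP}

Let $\bk=(k_1,\ldots,k_r)$ and $\bl=(l_1,\ldots,l_s)$ be indices, that is, possibly empty sequences of positive integers. Put
\[
w_i(\bk,\bl)=\xi_i^{k_1-1}\xi_{ii}\cdots\xi_i^{k_r-1}\xi_{ii}\;\xi_i^{l_1-1}\xi_{12}^{(i)}\cdots\xi_i^{l_s-1}\xi_{12}^{(i)} .
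\]
Termwise integration, using $\int_0^zx^n\,a\,dx/(1-ax)=\sum_{m>n}a^{m-n}z^m/m$, shows that $L(w_i(\bk,\bl);z_i)$ is the MPL
\[
\Li_{\bk,\bl}(z_i,z_j)=\sum_{m_1>\cdots>m_{r+s}>0}\frac{z_i^{m_1}z_j^{m_{r+1}}}{m_1^{k_1}\cdots m_r^{k_r}\,m_{r+1}^{l_1}\cdots m_{r+s}^{l_s}},
\]
with the convention $m_{r+s+1}=0$. In \cite{OU} it is written $\Li_{k_1,\ldots,k_r,l_1,\ldots,l_s}(r,s;z_i,z_j)$. For $\bl=\emptyset$ it is the one-variable MPL $\Li_\bk(z_i)$. The GHPRs attached to MPLs are
\[
R(\bk,\bl)=R\big(\iota_{1\otimes2}^{-1}(w_1(\bk,\bl)\otimes\bnull)\big).
\]
If one index is empty, these are trivial. Indeed, Theorem \ref{thm:GHPR} identifies $R(\bk,\emptyset)$ and $R(\emptyset,\bl)$ with the evident identities
\begin{equation}\label{eq:trivial}
\Li_{\bk,\emptyset}(z_1,z_2)=1\cdot\Li_\bk(z_1),\qquad \Li_{\emptyset,\bl}(z_1,z_2)=\Li_{\emptyset,\bl}(z_2,z_1).
\end{equation}

We recall the harmonic product. For $r,s\ge1$, the product $\Li_\bk(z_1)\Li_\bl(z_2)$ is an absolutely convergent sum over $m_1>\cdots>m_r>0$ and $n_1>\cdots>n_s>0$. Split it according to the relative order $\sigma$ of the $m_a$ and the $n_b$, ties $m_a=n_b$ being allowed. List the distinct values in decreasing order and record their exponents $k_a$, $l_b$ or $k_a+l_b$. Cut the resulting index into $(\bp_\sigma,\bq_\sigma)$, so that $\bq_\sigma$ begins at the value $\min(m_1,n_1)$. Then
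\begin{equation}\label{eq:HP}
\sum_{\sigma:\,m_1>n_1}\Li_{\bp_\sigma,\bq_\sigma}(z_1,z_2)
=\Li_\bl(z_2)\Li_\bk(z_1)-\sum_{\sigma:\,m_1\le n_1}\Li_{\bp_\sigma,\bq_\sigma}(z_2,z_1).
\end{equation}
This is the harmonic product of MPLs. As a relation, it is the pair $H(\bk,\bl)$ with components
\[
\sum_{\sigma:\,m_1>n_1}w_1(\bp_\sigma,\bq_\sigma)\otimes\bnull,\qquad
w_2(\bl,\emptyset)\otimes w_1(\bk,\emptyset)-\sum_{\sigma:\,m_1\le n_1}w_2(\bp_\sigma,\bq_\sigma)\otimes\bnull .
\]

\begin{thm}\label{thm:HP}
For non-empty $\bk$ and $\bl$,
\begin{equation}\label{eq:main}
H(\bk,\bl)=\sum_{\sigma:\,m_1>n_1}R(\bp_\sigma,\bq_\sigma).
\end{equation}
Conversely, each $R(\bk,\bl)$ with $\bk,\bl$ non-empty is a $\Z$-linear combination of harmonic products $H(\bp,\bq)$. Hence, for all $\bk$ and $\bl$, the GHPR $R(\bk,\bl)$ expresses $\Li_{\bk,\bl}(z_1,z_2)$ as a $\Z$-linear combination of MPLs $\Li_{\bp,\bq}(z_2,z_1)$ and products $\Li_\bq(z_2)\Li_\bp(z_1)$. In particular, {\rm(B)} is true.
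\end{thm}

\begin{proof}
Since \eqref{eq:HP} holds, $H(\bk,\bl)$ is a GHPR by Theorem \ref{thm:GHPR}. The two sides of \eqref{eq:main} are thus GHPRs with the same first component, so they are equal.

If $m_1>n_1$, then $\bq_\sigma$ is non-empty and $\bp_\sigma=(k_1,\ldots,k_p)$, where $p\ge1$ is the number of $m_a$ exceeding $n_1$. Exactly one $\sigma$ has $p=r$, and it gives $(\bp_\sigma,\bq_\sigma)=(\bk,\bl)$. Therefore \eqref{eq:main} reads
\[
R(\bk,\bl)=H(\bk,\bl)-\sum_{\sigma:\,1\le p<r}R\big((k_1,\ldots,k_p),\bq_\sigma\big),
\]
and the converse follows by induction on $r$. The last assertion is read off from the right sides of \eqref{eq:HP} and \eqref{eq:trivial}.
\end{proof}

For example, when $r=1$ the GHPR $R((k),\bl)$ is itself the harmonic product $H((k),\bl)$. The case $k=2$, $\bl=(1)$ is
\[
\Li_{(2),(1)}(z_1,z_2)=\Li_1(z_2)\Li_2(z_1)-\Li_{(1),(2)}(z_2,z_1)-\Li_3(z_1z_2),
\]
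in agreement with the recursive calculation in \cite{OU}. For $r=2$ and $s=1$ we obtain
\[
R\big((k_1,k_2),(l)\big)=H\big((k_1,k_2),(l)\big)-H\big((k_1),(l,k_2)\big)-H\big((k_1),(k_2+l)\big).
\]
On the other hand, the word $\xi_{12}^{(1)}\xi_{11}$ is not of the form $w_1(\bk,\bl)$. The GHPR with first component $\xi_{12}^{(1)}\xi_{11}\otimes\bnull$ therefore lies outside the span of the $R(\bk,\bl)$. This recovers the observation of \cite{OU} that the GHPRs contain the harmonic products properly.

\end{document}
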